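\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\cB{{\cal B}}
\def\cS{{\cal S}}
\def\cI{{\cal I}}
\def\cE{{\cal E}}
\def\cL{{\cal L}}
\def\cN{{\cal N}}
\def\cO{{\cal O}}
\def\cR{{\cal R}}
\def\cY{{\cal Y}}
\def\oM{\overline{M}}
\def\Aut{{\rm Aut}}
\def\vir{{\rm vir}}
\def\cl{{\rm cl}}
\def\gl{{\rm gl}}
\def\ev{{\rm ev}}
\def\Cp{{\rm Cap}}
\def\Loc{{\rm Loc}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Thom polynomials for stable maps of curves\\ with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kazarian and Lando found explicit universal formulas for the classes
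of strata in families of maps of curves under two restrictions: all
singularities are isolated, and only one critical value is
degenerate. We remove both. For stable maps with contracted
components of any genus, the class of every multisingularity is
given by a sum over graphs coloured by the critical points of a
polynomial. A sum over trees then gives the classes of all strata.
For isolated singularities it reduces to a closed generating
function.
\end{abstract}

\section{Introduction}

In~\cite{KL07} M.~Kazarian and S.~Lando computed the residual
polynomials of multisingularities in families $f:X\to Y$ of maps
from nodal curves to smooth ones. The classes of the loci in~$Y$
over which $f$ has critical points of types $A_{m_1},\dots,A_{m_n}$
are the coefficients of a series $\exp f_*\cR(t_1,t_2,\dots)$, and
they wrote out~$\cR$. Their formula describes only a part of the
stratification of a Hurwitz space. It fails when $f$ contracts a
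component of a curve, and it does not cover strata with several
degenerate critical values. In the present paper we give universal
formulas for all strata, with no assumption on the singularities or
on the genus.

Strata with several degenerate values were computed in small
codimension in~\cite{KL04}. For rational contracted components,
Kazarian, Lando and Zvonkine found an algorithm for the classes of
monosingularities~\cite{KLZ1} and, in genus~$0$, a recursion for
multisingularities on spaces with marked points~\cite{KLZ2}. They
point out in~\cite[Sec.~6]{KLZ2} that this determines the
corrections to the residual polynomials only implicitly. In arbitrary
genus, the wall-crossing formulas of Nesterov and
Schimpf~\cite{Ne,NS} go in the direction opposite to ours. They
express classes of stable maps through those of admissible covers,
and so give recursions for the latter.

Our answer is built from the critical points of the function
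$$
\phi(z)=z+t_1z^2+\dots+t_{r-1}z^r-\psi\log z .
$$
One of them tends to~$0$ with~$\psi$, and the saddle-point expansions
there are the series of~\cite{KL07}. The other critical points give
exactly the corrections due to contracted components
(Theorem~\ref{main}). If these components have genus at most~$1$, any
$r$ may be used; in general one takes the constant term of a
polynomial in~$r$. Theorem~\ref{all} extends the result to several
critical values. There the answer is a finite sum over trees, which
we bring to closed form only for isolated singularities
(Theorem~\ref{iso}). We work with algebraic families of complete
curves. Where the space of stable maps is obstructed the classes are
virtual, but the ordinary fundamental classes of all strata of
Hurwitz spaces are among them (Proposition~\ref{fund}).

The proof is a version of Rim\'anyi's restriction method~\cite{Ri},
justified by the triangularity argument of~\cite{OP,MP}. The graph
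sums are of Givental's type~\cite{Gi}. The constant term in~$r$ comes
from~\cite{JPPZ}; it is used in~\cite{TY,FWY} to compare relative and
orbifold invariants. The function~$\phi$ and its deformation to the
case of Chiodo's classes appear in the study of double Hurwitz
numbers~\cite{BDKLM}.

\section{Two examples}

\subsection{A contracted line}\label{cubic}

Fix distinct $a_1,a_2,a_3\in\C$ and consider the functions
$x\mapsto\sum u_i/(x-a_i)$, $u\in\C^3$. This is a family of stable
maps, and at $u=0$ a line meeting three branches is contracted. The
total target~$Y$ is the space of binary cubics, and
$X\subset Y\times\P^1$ consists of a cubic and one of its roots. Let
$\psi$ be the weight of the scaling action on~$Y$, and $h$ the class
of a point of~$\P^1$. Then $c(f)=(1+\psi+3h)/(1+2h)$, and the direct
image of the Thom polynomial of~$A_m$ is
$$
\int_{\P^1}\prod_{i=0}^m\bigl(\psi+(3-2i)h\bigr)=(m+1)(3-m)\,\psi^m .
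$$
For $m=4$ this is $-5\psi^4$, although a cubic has no fivefold root.
Thus the formula for~$A_4$ needs a correction, namely five times the
class of the image of the contracted line. We recover it in
Example~\ref{ex}.

\subsection{Enumeration of Laurent polynomials with several
degenerate values}

For a partition $\alpha=(m_1,\dots,m_n)$ put $|\alpha|=\sum m_i$ and
$t^\alpha=\prod t_{m_i}$. A cover has multisingularity~$\alpha$ over
a point if its ramification profile there is
$(m_1+1,\dots,m_n+1,1,\dots,1)$. For a finite set~$J$ take variables
$t^{(i)}_m$, $i\in J$, and let $Q_i(v)$ be the series inverse to
$P_i(z)=z+\sum_m t^{(i)}_mz^{m+1}$. Let $P_J$ be the series inverse
to $v\prod_{i\in J}(Q_i(v)/v)$, and put
$$
H_J(z,w)=\log\Bigl(\frac{v-v'}{z-w}\prod_{i\in J}
\frac{Q_i(v)-Q_i(v')}{v-v'}\Bigr),\qquad v=P_J(z),\quad v'=P_J(w).
$$
Fix distinct points $y_i\in\C$, $i\in J$, and consider rational
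functions with numbered poles and no finite critical values other
than the~$y_i$. Count each isomorphism class with weight
$\prod_i(t^{(i)})^{\alpha_i}/|\Aut|$, where $\alpha_i$ is its
multisingularity over~$y_i$. Let $h_k$ be the count for one pole of
order~$k$, and $h_{k,l}$ the count for two poles of orders $k,l$.

\begin{theorem}\label{laurent}
We have $kh_k=[z^k]P_J$ and $h_{k,l}=[z^kw^l]H_J$ for all $k,l\ge1$.
\end{theorem}

The coefficients of $kl\,h_{k,l}$ are the degrees of the
Lyashko--Looijenga map on all the strata in the unfolding
of~$I_{k,l}$; the primitive strata are treated in~\cite{KL07}. The
first equality is a form of the Goulden--Jackson formula~\cite{GJ}.
The second is close in spirit to the identities of second order free
probability~\cite{CMSS}, and we claim no priority for it. Both are
by-products of the universal formulas.

\section{Universal formulas}

\subsection{Strata and their classes}

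Let $q:\cY\to S$ be a smooth projective family of connected curves
over a smooth variety. Let $B$ be the stack of stable maps of
degree~$d$ and given arithmetic genus to the fibres of~$q$. The
source may be disconnected, but none of its connected components may
be contracted. The universal map is $f:X\to Y=B\times_S\cY$, and
$Y^c$ is the fibre power over~$B$. We use Chow groups with complex
coefficients, possibly equivariant with respect to a torus.

Let $A_{\alpha_1|\dots|\alpha_c}\subset Y^c$ be the closure of the
locus where the source is smooth, the points $y_1,\dots,y_c$ are
distinct, and the multisingularity over~$y_i$ is~$\alpha_i$. The
Fulton--MacPherson space~\cite{FM} of $c$ points in the fibres of~$q$
carries a family of nodal curves with $c$ disjoint sections. Take the
virtual class of relative stable maps~\cite{Li} to this family, with
the profiles prescribed by the~$\alpha_i$ and with unnumbered
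preimages. We denote its direct image by
$[A_{\alpha_1|\dots|\alpha_c}]\in A_*(Y^c)$. It is zero if some
profile does not fit in degree~$d$.

\begin{proposition}\label{fund}
Let $B^0\subset B$ be the open set of maps whose connected contracted
subcurves all have arithmetic genus~$0$. Then $B^0$ is smooth, and
over it $[A_{\alpha_1|\dots|\alpha_c}]$ is the fundamental class of
$A_{\alpha_1|\dots|\alpha_c}$. If $\sum|\alpha_i|$ is the total
ramification given by the Riemann--Hurwitz formula, the latter
assertion holds over all of~$B$.
\end{proposition}

Thus our formulas give the usual dual classes in any family mapped
to~$B^0$ transversally to the strata, as in~\cite{KL07,KLZ1}. In any
genus, listing the simple critical values among the~$\alpha_i$ and
projecting to~$B$ gives the fundamental class of the closure of any
stratum, times the number of permutations of equal~$\alpha_i$.

\subsection{Basic classes}

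A \emph{type} is a finite collection of pairs $(g_i,n_i)$ with
$n_i\ge1$, called its components. Its \emph{weight} is
$\sum(2g_i-2+n_i)$. Components $(0,1)$ and $(0,2)$ are called
\emph{discs} and \emph{annuli}, and we let $\oM_{0,1}$ and
$\oM_{0,2}$ be points. Let $\beta\in A_*(\prod\oM_{g_i,n_i})$ and
$n=\sum n_i$. A \emph{basic symbol} $[\beta;F]$ is formed by~$\beta$
and a polynomial $F(\nu_1,\dots,\nu_n)$. A \emph{singularity symbol}
$[\beta;k]$ is formed by~$\beta$ and positive integer labels
$k=(k_1,\dots,k_n)$. Symbols are linear in $\beta$ and~$F$, are taken
up to renumbering, and are multiplied by disjoint union.

Let $\cB$ and~$\cS$ be the algebras of series of basic, respectively
singularity, symbols with coefficients in~$\C[\psi]$ and with
finitely many terms below any given weight. We write $[F]_1$, $e_k$
for discs and $[F]_2$, $e_{k,l}$ for annuli, and put $D=[1]_1$.

A section~$y$ of~$q$ turns symbols into classes on~$B$. Put
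$\psi=c_1(y^*T_q)$ and
\begin{align*}
\cl[\beta;F]&=\gl_*\Bigl(\beta\times\Bigl(F(\nu)\prod_{i=1}^n
\ev_i^*[y]\cap[B_n]^\vir\Bigr)\Bigr),\\
\cl[\beta;k]&=\frac1{(d-|k|)!}\,\gl_*\bigl(\beta\times
[B(k,1^{d-|k|})]^\vir\bigr).
\end{align*}
Here $B_n$ is the space of stable maps with $n$ marked points, and
$\nu_i$ is the class of the \emph{tangent} line at the $i$th point.
The space $B(k,1^{d-|k|})$ consists of maps relative to~$y$ with
numbered preimages of the indicated orders; it is empty if $|k|>d$.
The map~$\gl$ attaches the curves of the symbol at the $n$ points,
contracts them to~$y$, and stabilizes. Attaching a disc forgets a
point, and attaching an annulus joins two points into a node. We sum
over all topological types of the source for which the result lies
in~$B$. There is one exception: a factor~$D$ uses no marked point and
acts as multiplication by~$d$.

Taking $\cY$ for the base and the diagonal for~$y$, we get classes
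on~$Y$. For example, $\cl[F]_1=f_*F(\nu)$ over~$B^0$, while annuli
give classes supported on the images of the nodes. These are the
basic classes of~\cite{KL07}. By definition,
$$
[A_\alpha]=\cl(e_\alpha),\qquad\text{where}\quad
\sum_\alpha e_\alpha t^\alpha=\exp\sum_{m\ge1}t_me_{m+1}.
$$
Inserting $b_1,\dots,b_c\in\cB$ at $c$ moving points, each with its
own marked points and its own~$\psi$, we get a class
$\cl(b_1,\dots,b_c)\in A_*(Y^c)$.

The \emph{codimension} of $[\beta;F]$ is
$\sum(2g_i-2+2n_i)-\dim\beta+\deg F$. For $[\beta;k]$ replace
$\deg F$ by $\sum(k_i-1)$. The codimension of~$\psi$ is~$1$.

\begin{proposition}\label{exist}
There is a $\C[\psi]$-linear isomorphism $\Theta:\cS\to\cB$ such that
$\cl(\Theta s)=\cl(s)$ for all $\cY$, $y$, $d$. It preserves the
codimension and does not lower the weight. Its weight-preserving part
keeps the type and~$\beta$, and is invertible and triangular in the
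labels. For $s=[\beta;k]$ we have $\Theta(e_1s)=(D-|k|)\Theta(s)$.
\end{proposition}

The map $\Theta$ is constructed in Sec.~\ref{sec:cap}. The Thom
polynomial of~$s$ is $\Theta(s)$, and our task is to compute it.

\subsection{The formulas for one critical value}

Let $P(z)=z+t_1z^2+\dots+t_{r-1}z^r$ be such that $P'$ has $r-1$
simple roots. Put
$$
\phi=P-\psi\log z,\qquad
C(z,w)=zw\,\frac{\phi'(z)-\phi'(w)}{z-w}
=\psi+zw\,\frac{P'(z)-P'(w)}{z-w}.
$$
The critical points of~$\phi$ are power series in~$\psi$. One is
$z_0=\psi+\dots$; the others, $z_1,\dots,z_{r-1}$, start at the roots
of~$P'$. Near~$z_a$ write $\phi=\phi(z_a)+\zeta^2/2$. For a
polynomial~$h$ with $h\,dz/z=\sum c_j\zeta^jd\zeta$, set
$$
\la h\ra_a(\nu)=\sum_{j\ge0}(2j-1)!!\,c_{2j}(-\nu)^j
=\frac{h(z_a)}{z_a\sqrt{\phi''(z_a)}}+O(\nu).
$$
This is the normalized saddle-point expansion of
$\int he^{(\phi-\phi(z_a))/\nu}dz/z$. The choice of the sign
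of~$\zeta$ will cancel out. At~$z_0$ we also use another
normalization. Define a linear functional by
$\mathsf L(z^m)=\psi(\psi-\nu)\cdots(\psi-(m-1)\nu)$, and put
$$
u=P(z_0)-\psi-\psi\log(z_0/\psi),\qquad
\la h\ra_*=e^{-u/\nu}\,\mathsf L\bigl(he^{(P-z)/\nu}\bigr).
$$
Note that $u$ is divisible by~$\psi^2$. Two subscripts mean that one
bracket is applied in~$z$ and another in~$w$. The contribution of
isolated singularities is
\begin{equation}\label{W}
W_P=\frac u\psi\,D+\Bigl[\frac{\nu(\la1\ra_*-1)}\psi\Bigr]_1
+\frac12\Bigl[\frac{\la C\ra_{**}(\nu_1,\nu_2)-\psi}
{\psi^2(\nu_1+\nu_2)}\Bigr]_2 .
\end{equation}
It is made of the three series of~\cite{KL07}:
$$
\cR_0=u/\psi,\qquad \cN_A=e^{u/\nu}\la1\ra_*,\qquad
\cN_I'+\cN_I''=e^{u/\nu_1+u/\nu_2}\la C\ra_{**}/\psi .
$$

Let $\theta_i$ be the class of the tangent line at the $i$th point
on~$\oM_{g,n}$, and let $\pi$ forget the last point of~$\oM_{g,n+1}$.
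For a series $\sigma(\nu)$ put
$$
V[\sigma]=\sigma(0)^{2-2g-n}\exp\pi_*\Bigl(\theta_{n+1}
\log\frac{\sigma(\theta_{n+1})}{\sigma(0)}\Bigr)\in A^*(\oM_{g,n}).
$$

Let $s$ be a singularity symbol without discs; the main case is
$s=1$. Consider graphs, possibly empty or disconnected, with two
kinds of vertices. The \emph{black} vertices are the components
of~$s$, and their half-edges are its marked points. Every other
vertex has a \emph{colour} $a\in\{1,\dots,r-1\}$, a genus~$g$ and a
valence~$n$ with $2g-2+n>0$. No edge has two black ends. Unpaired
half-edges are called legs, and every connected component must have
a leg. Assign the following factors:
\begin{itemize}
\item $V[\la1\ra_a]$ to a vertex of colour~$a$;
\item $E_{ab}(\theta,\theta')=
\bigl(\la C\ra_{ab}(\theta,\theta')-\delta_{ab}\bigr)/(\theta+\theta')$
to an edge with ends of colours $a,b$;
\item $\la C\ra_{*a}(\nu,\theta)/\bigl(\psi(\nu+\theta)\bigr)$ to a
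leg at a vertex of colour~$a$;
\item to a black half-edge labelled~$j$, the factor
$\la z^j\ra_a(\theta)$ if it is joined to a vertex of colour~$a$, and
$\la z^j\ra_*(\nu)/\psi$ if it is a leg.
\end{itemize}
Here $\theta,\theta'$ are the tangent classes at the coloured
half-edges, and $\nu$ is the variable of the leg. Multiply these
factors and the class~$\beta$ of~$s$, and push forward under the
gluing along the edges. This gives a series $[\Gamma]$ of basic
symbols whose marked points are the legs. Put
\begin{equation}\label{G}
G_P(s)=e^{W_P}\sum_\Gamma\frac{[\Gamma]}{|\Aut\,\Gamma|},
\end{equation}
where automorphisms fix the black half-edges.

By Lemma~\ref{saddle}, all the fractions above are power series in
$\psi$ and the tangent classes. The quantity
$4\,({\rm codimension})+3\,({\rm weight})$ is positive on every
connected term, and is at least $2g+7n-2$ on a stable
component~$(g,n)$. Hence each part of~(\ref{G}) of given codimension
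and weight is a finite sum, and it lies in a finite-dimensional space
independent of~$r$.

\begin{theorem}\label{main}
{\rm(a)} On the open subset of~$Y$ where $f^{-1}(y)$ contains no
connected curve of arithmetic genus at least~$2$, for every $P$ as
above,
$$
\sum_\alpha[A_\alpha]\,t^\alpha=\cl\,G_P(1)
\qquad(t_m=0\text{ for }m\ge r).
$$

{\rm(b)} Each part of $G_P(s)$ of given codimension and weight is a
polynomial in $t_1,\dots,t_{r-1},t_{r-1}^{-1}$. Its coefficient
of~$t^\alpha$ is a polynomial in~$r$ for large~$r$, and
$$
\Theta(s\,e_\alpha)=\bigl([t^\alpha]\,G_P(s)\bigr)\big|_{r=0}.
$$
In particular, $[A_\alpha]=\cl\bigl([t^\alpha]G_P(1)\big|_{r=0}\bigr)$
on all of~$Y$, in every genus and degree.
\end{theorem}

Together with the rule for $e_1$ in Proposition~\ref{exist}, this
gives $\Theta$ on every symbol. So it also gives the classes of the
strata where the source has prescribed nodes or contracted
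components.

\begin{example}\label{ex}
At $\psi=\nu=\theta=0$ the factor of a leg is $\la1\ra_a(0)/z_a$. So
a vertex of genus~$g$ with $n$ legs has leading coefficient
$\sum_{P'(z)=0}(z^2P''(z))^{g-1}z^{-n}$. For $(g,n)=(0,3)$ this is
$$
-[z^4]\frac1{P'(z)}=5t_4-16t_1t_3-9t_2^2+36t_1^2t_2-16t_1^4,
$$
whose first term is the correction found in Sec.~\ref{cubic}. For
$(1,1)$ it is $-2t_1$: an elliptic tail enters the branch divisor
twice and has to be removed from~$A_1$. For $(2,1)$ the coefficient
of~$t^\emptyset$ is $-(r-1)^2$, with constant term~$-1$. Indeed, for
degree~$1$ maps with a genus~$2$ tail, the relative and the absolute
obstruction line bundles differ by~$\cO(-y)$.
\end{example}

\subsection{The formulas for several critical values}

For $b\in\cB$ put
$\lfloor b/\psi^j\rfloor=\Theta\bigl([\psi^{-j}\Theta^{-1}b]_+\bigr)$,
where $[\ ]_+$ discards the negative powers of~$\psi$. By
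triangularity, each part of $\Theta^{-1}b$ is obtained from
Theorem~\ref{main} in finitely many steps. Given
$\alpha_1,\dots,\alpha_c$, define the residual classes $K_J\in\cB$
for nonempty $J\subset\{1,\dots,c\}$ by
\begin{equation}\label{K}
K_{\{i\}}=\Theta(e_{\alpha_i}),\qquad
K_J=-\sum_{\lambda\vdash J,\ |\lambda|\ge2}
\Bigl\lfloor\,\prod_{I\in\lambda}K_I\Big/\psi^{|\lambda|-1}\Bigr\rfloor
\quad(|J|\ge2).
\end{equation}
Here $\lambda\vdash J$ is a set partition with $|\lambda|$ blocks.
Thus $K_J$ is a sum over the rooted trees with set of leaves~$J$, in
which a vertex with $m\ge2$ children multiplies their values and
applies $-\lfloor\,\cdot\,/\psi^{m-1}\rfloor$.

\begin{theorem}\label{all}
In every genus and degree,
$$
[A_{\alpha_1|\dots|\alpha_c}]=
\sum_{\lambda=\{I_1,\dots,I_m\}\vdash\{1,\dots,c\}}
\Delta_{\lambda*}\,\cl(K_{I_1},\dots,K_{I_m}),
$$
where $\Delta_\lambda:Y^m\to Y^c$ is the diagonal of~$\lambda$.
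\end{theorem}

Let $\cI$ denote the ideal, in $\cB$ or in~$\cS$, of series of
symbols that have a component other than a disc or an annulus. Put
$$
\cN_J=\exp\Bigl(W_{P_J}+\frac1{2\psi^2}
\bigl[\la zw\,\partial_z\partial_wH_J\ra_{**}\bigr]_2\Bigr),
$$
where the brackets are those of the formal series~$P_J$.

\begin{theorem}\label{iso}
The classes of elements of~$\cI$ vanish on the open set of maps with
isolated singularities. Modulo~$\cI$,
$$
\sum_{(\alpha_i)_{i\in J}}K_J\prod_{i\in J}(t^{(i)})^{\alpha_i}
=\frac1{\psi^{|J|-1}}\sum_{\lambda\vdash J}(-1)^{|\lambda|-1}
(|\lambda|-1)!\prod_{I\in\lambda}\cN_I .
$$
\end{theorem}

\section{Proofs}

\subsection{Proofs of Propositions~\ref{fund} and~\ref{exist}}
\label{sec:cap}

For Proposition~\ref{fund} we use the logarithmic version of the
relative space, which has the same direct image~\cite{AMW}. The
obstructions to deforming a map~$f$ together with its source lie in
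$H^1$ of the cokernel of $df$ on logarithmic tangent sheaves. Up to a
sheaf of finite length, this cokernel is the structure sheaf of the
contracted subcurve. So there are no obstructions over~$B^0$. Hence
$B^0$ is smooth, and over it the relative space is logarithmically
smooth of the expected dimension. In particular it is reduced, and
maps of smooth curves are dense in it.

If the $\alpha_i$ exhaust the ramification, then
$\omega^{\log}\otimes f^*T^{\log}$ has degree~$0$ on the source. Its
degree is nonnegative on every component and positive on a contracted
one. So no component is contracted by the map to the expanded target,
and the same argument applies.

\medskip
We use the following standard properties of the virtual classes of
maps to families of nodal curves~\cite{Li,AF}; see~\cite{Ne,NS} for
this setting. They commute with base change and are multiplicative in
the connected components of the source. If the target is a union of
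two families glued along a section, then the virtual class is the sum,
over the ordered profiles $k=(k_1,\dots,k_\ell)$, of the glued
products of the two relative classes, with coefficients
$k_1\cdots k_\ell/\ell!$ (the degeneration formula).

Let $\C^*$ act on~$\P^1$ with tangent weight~$\psi$ at~$0$. Insert
$b\in\cB$ at~$0$ into the equivariant virtual class of maps to~$\P^1$
relative to~$\infty$ with profile~$k$. Forget the map, and keep the
glued source with its $\ell$ poles marked. This gives classes
$\beta_k$, polynomial in~$\psi$ because the space of maps is proper.
Put
$$
\Cp(b)=\sum_k\frac{k_1\cdots k_\ell}{\ell!}\,[\beta_k;k],\qquad
Z(b)=e^{-e_1}\Cp(b).
$$
Deform $\cY$ to the normal cone of~$y$. The special fibre is
$\cY\cup\P(y^*T_q\oplus\cO)$, and the section moves to the second
component. The degeneration formula, pushed forward to~$B$, reads
\begin{equation}\label{deg}
\cl(b)=\cl(Z(b));
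\end{equation}
the factor $e^{e_1}$ accounts for the $d-|k|$ extra simple preimages.
This argument applies equally to nodal targets, and in the presence
of other insertions at sections disjoint from~$y$.

Consider a connected component of a map to~$\P^1$, of genus~$g$ with
$n$ marked points and $\ell$ poles. Gluing it in adds $2g-2+n+\ell$
to the weight. If this number is not positive, then $g=0$ and
$(n,\ell)$ is $(0,1)$, $(0,2)$ or $(1,1)$. In the first two cases a
space of positive dimension is pushed forward to a point and
contributes zero, except for the degree~$1$ map. That map gives the
factor~$e^{e_1}$. In the third case the space has dimension~$k$, and
$\int(-\nu)^{k-1}\ev^*[0]=1/k!$ by~\cite{OP}. So these components
replace $\nu^a$ by $(-1)^a/a!$ times the label $a+1$, plus smaller
labels multiplied by powers of~$\psi$. Finally
$Z(Db)=(e_1+\deg)Z(b)$, where $\deg$ multiplies $[\beta;k]$ by~$|k|$.

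Thus $Z$ does not lower the weight, and its weight-preserving part is
triangular and invertible. It preserves the codimension, which bounds
the labels in each weight. Hence $Z:\cB\to\cS$ is an isomorphism, and
$\Theta=Z^{-1}$ has the properties stated in
Proposition~\ref{exist}.\qed

\subsection{Saddle-point expansions}

We write $P=\sum_{j=1}^rp_jz^j$. The brackets $\la\ \ra_a$,
$0\le a<r$, make sense for any $p_1$, provided that $\psi\ne0$ and
$z\phi'$ has $r$ simple roots. Integration by parts, and
differentiation under the integral in the direction
$P\mapsto P+\varepsilon\eta$, give
\begin{equation}\label{parts}
\la\chi\,z\phi'\ra_a=-\nu\la z\chi'\ra_a,\qquad
\nu\,\partial_\eta\la h\ra_a=\la\eta h\ra_a-\eta(z_a)\la h\ra_a
\end{equation}
for all polynomials $\chi,h$. Let $\gamma(\nu)$ be the value of
$\la1\ra_0$ for $P=z$.

\begin{lemma}\label{saddle}
We have $\la C\ra_{ab}(\nu,-\nu)=\delta_{ab}$. If $p_1=1$, then
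$\la h\ra_0=\gamma\la h\ra_*$, and all the fractions in the
definition of $G_P(s)$ are power series.
\end{lemma}

\begin{proof}
Put $\Phi=\phi(z)-\phi(w)$. Then
$C\,\frac{dz}z\wedge\frac{dw}w=d\log(z-w)\wedge d\Phi$. The
saddle-point expansion with weight $e^{\Phi/\nu}$ kills every form
$dH\wedge d\Phi$ with $H$ holomorphic, since the integrand is exact.
This settles the case $a\ne b$. For $a=b$ it lets us replace
$\log(z-w)$ by $\log(\zeta-\zeta')$. The form becomes
$d\zeta\wedge d\zeta'$, which gives~$1$.

For $P=z$, the first equation in~(\ref{parts}) gives
$\la z^m\ra_0=\gamma\,\mathsf L(z^m)$. As series in~$t$, both
$e^{u/\nu}\la h\ra_0$ and $\gamma\,\mathsf L(he^{(P-z)/\nu})$ solve
the equations $\nu\,\partial_{t_m}F(h)=F(z^{m+1}h)$. They agree at
$t=0$, hence everywhere.

It follows that $\la h\ra_*$ has no negative powers of~$\nu$. By its
definition it has no negative powers of~$\psi$, and
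$\la h\ra_*\equiv h(0)$ modulo~$\psi$. Since $C-\psi$ is divisible
by~$zw$, this gives the required divisibility by~$\psi$. The first
assertion for $P=z$ gives $\gamma(\nu)\gamma(-\nu)=1/\psi$. Therefore
$\la C\ra_{**}(\nu,-\nu)=\psi$ and $\la C\ra_{*a}(\nu,-\nu)=0$ for
$a\ne0$, which gives the divisibility by sums of tangent classes.
\end{proof}

For polynomials $h_1,\dots,h_n$ of degree less than~$r$, define
$\Omega_{g,n}(h_1,\dots,h_n)\in A^*(\oM_{g,n})$ as the sum over
connected stable graphs coloured by \emph{all} the colours
$0,\dots,r-1$. The coefficient of a graph is $1/|\Aut|$, and its
factors are $V[\la1\ra_a]$ at the vertices, $E_{ab}$ at the edges,
and $\la h_i\ra_a(\theta_i)$ at the legs. This class is a rational
function of~$\psi$ and the~$p_j$. The next lemma is an instance of a
general property of Givental's graph sums; we include a proof.

\begin{lemma}\label{flow}
Let $\eta=z^j$ with $1\le j<r$. Put $\nabla h=-z\chi'$, where $\chi$
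is the quotient in the division of $\eta h$ by~$z\phi'$. Then
$$
\partial_{p_j}\Omega_{g,n}(h_1,\dots,h_n)=
\pi_*\Omega_{g,n+1}(h_1,\dots,h_n,\eta)
+\sum_i\Omega_{g,n}(h_1,\dots,\nabla h_i,\dots,h_n).
$$
\end{lemma}

\begin{proof}
Regard $\la h\ra$ as a vector in~$\C^r$, and put
$\bar h=\la h\ra(0)$. The map $h\mapsto\bar h$ is bijective on
polynomials of degree less than~$r$, so $\la h\ra=R(\nu)\bar h$ for a
matrix series~$R$. Write $R'=R(\nu')$, $\partial=\partial_{p_j}$ and
$\Xi={\rm diag}(\eta(z_a))$. By Lemma~\ref{saddle} at $\nu=0$ we have
$\la C\ra=RR'^T$, and by~(\ref{parts})
\begin{equation}\label{dleg}
\partial\la h\ra=\la\nabla h\ra+\nu^{-1}(R\Xi-\Xi R)\bar h .
\end{equation}
Apply this to both arguments of~$C$. With
$C_1=(\partial+\nabla\otimes1+1\otimes\nabla)C$ we get
$$
\partial(RR'^T)=\la C_1\ra+\frac{(R\Xi-\Xi R)R'^T}\nu
+\frac{R(\Xi R'^T-R'^T\Xi)}{\nu'} .
$$
Setting $\nu'=-\nu$, where $RR'^T=1$, shows that $C_1=0$. Therefore
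\begin{equation}\label{dedge}
\partial E=\frac{R\Xi R'^T-\Xi}{\nu\nu'}-\frac{\Xi E}\nu
-\frac{E\Xi}{\nu'} .
\end{equation}
The comparison of $\kappa$-classes under~$\pi$ gives
\begin{equation}\label{dV}
V[\sigma]\,\sigma(\theta_{n+1})=\pi^*V[\sigma],\qquad
\partial V[\sigma]=\pi_*\bigl(V[\sigma]\,\theta_{n+1}\,
\partial\sigma(\theta_{n+1})\bigr).
\end{equation}

Now compute $\pi_*\Omega_{g,n+1}$. Suppose first that the last leg is
at a vertex that stays stable without it. Write its factor as
$\la\eta\ra_a=\theta\,\partial\la1\ra_a+\eta(z_a)\la1\ra_a$.
By~(\ref{dV}), the first summand gives the derivative of the vertex
factor. By~(\ref{dV}) and the string equation, the second gives a sum
over the other half-edges at the vertex, in which the factor
$F(\theta)$ is replaced by $-\eta(z_a)(F(\theta)-F(0))/\theta$.

Otherwise the last leg is at a rational trivalent vertex that
subdivides a leg or an edge. Since $E(\nu,0)=(R-1)/\nu$, this vertex
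contributes $(R-1)\Xi\bar h/\nu$ on a leg and
$(R-1)\Xi(R'^T-1)/\nu\nu'$ on an edge. Adding the string terms, we
get the last term of~(\ref{dleg}) on each leg and~(\ref{dedge}) on
each edge. The lemma follows from the Leibniz rule.
\end{proof}

Let $\Omega^0$ be the value of~$\Omega$ for $P=z^r/r$. Take integers
$0\le b_i<r$ with sum~$|b|$ divisible by~$r$. Let $\cL$ be the
universal $r$th root of $\cO(-\sum b_ix_i)$, where the $x_i$ are the
marked points, and let $\epsilon$ be the projection from the space of
roots to~$\oM_{g,n}$. Put
$$
\Pi_i(b)=r^{2i-2g+1}\epsilon_*c_i(-R\pi_*\cL),\qquad
\sigma_b(\nu)=\exp\Bigl(-\sum_{m\ge1}
\frac{B_{m+1}(b/r)}{m(m+1)}\nu^m\Bigr),
$$
where the $B_m$ are the Bernoulli polynomials. We need two known
results.

Chiodo's formula (\cite{Ch}, in the form of~\cite[Sec.~1]{JPPZ})
writes $\epsilon_*c(-R\pi_*\cL)$ as a sum over stable graphs~$\Gamma$
with residues modulo~$r$ on the half-edges. The residues equal $b_i$
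on the legs and add up to zero at each vertex and on each edge. The
coefficient is $r^{2g-1-h^1(\Gamma)}/|\Aut\,\Gamma|$, and the factors
are $V[\sigma_0]$, $\sigma_{b_i}(\theta_i)$ and
$(\sigma_b(\theta)\sigma_{b'}(\theta')-1)/(\theta+\theta')$.

The polynomiality theorem of~\cite[Sec.~1]{JPPZ} says that if the
$b_i$ are the residues of fixed integers with sum zero, then
$\Pi_i(b)$ is a polynomial in~$r$ for large~$r$.

\begin{lemma}\label{chiodo}
The class $\Omega^0_{g,n}(z^{b_1},\dots,z^{b_n})$ vanishes unless $r$
divides~$|b|$, and then
\begin{equation}\label{O0}
\Omega^0_{g,n}(z^{b_1},\dots,z^{b_n})
=\psi^{|b|/r}\sum_ir^{g-i}\psi^{g-1-i}\,\Pi_i(b).
\end{equation}
For any $0\le b_i<r$, the class $\Omega_{g,n}(z^{b_1},\dots,z^{b_n})$
is a polynomial in $p_1,\dots,p_{r-1}$, $p_r^{\pm1}$, $\psi^{\pm1}$,
of degree at most $g-1+|b|/r$ in~$\psi$.
\end{lemma}

\begin{proof}
For $P=z^r/r$ we have $z_a^r=\psi$ and
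$C=\psi+\sum_{j=1}^{r-1}z^jw^{r-j}$. In the variable $z^r$ the
brackets become Gamma integrals, and Stirling's series gives
$\la z^b\ra_a=z_a^b(r\psi)^{-1/2}\sigma_b(r\nu/\psi)$. Hence
$$
E_{aa'}=\frac1r\sum_{j\bmod r}\Bigl(\frac{z_a}{z_{a'}}\Bigr)^j\,
\frac{\sigma_j(r\theta/\psi)\,\sigma_{-j}(r\theta'/\psi)-1}
{\theta+\theta'},
$$
with subscripts reduced modulo~$r$. Summation over the colours
imposes the congruence at each vertex. We obtain Chiodo's sum with
the coefficient $r^{g-h^1(\Gamma)}\psi^{g-1+|b|/r}$ in place of
$r^{2g-1-h^1(\Gamma)}$, and with its part of degree~$i$ multiplied by
$(r/\psi)^i$. This is~(\ref{O0}).

A root with a nonzero section is trivial. So $-R\pi_*\cL$ is a vector
bundle of rank $g-1+|b|/r$, except on the component of trivial roots,
where its Chern classes are those of the dual Hodge bundle. Thus
$\psi\,\Omega^0$ is a polynomial in~$\psi$. Fix $p_r=1/r$. By
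Lemma~\ref{flow}, all the Taylor coefficients of $\psi\,\Omega$ in
$p_1,\dots,p_{r-1}$ are polynomials in~$\psi$. Give $p_j$ the degree
$1-j/r$, and give $\psi$ and divisor classes the degree~$1$. Then our
class is homogeneous of degree $g-1+|b|/r$. All these degrees are
positive, so the Taylor series is finite and the bound holds.
Rescaling~$z$ restores the variable~$p_r$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We compute $\Cp(G_P(s))$ by localization. It has no negative powers
of~$\psi$, so an estimate as $\psi\to\infty$ will suffice.

\medskip\noindent\emph{Step 1. The localization formula.}
The relative localization formula~\cite{GV} has the form
\begin{equation}\label{loc}
\Cp(b)=(1+\psi^{-1}U_1+\psi^{-2}U_2+\dots)\,\Loc(b).
\end{equation}
Here $\Loc(b)$ is the contribution of the fixed loci with unexpanded
target. The operators~$U_j$ glue on maps to the rubber at infinity.
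They are independent of $b$ and~$\psi$, preserve the degree, and
lower neither the weight nor the genus of a component. Finitely many
terms contribute to a given type and degree.

In $\Loc$, a connected source consists of a curve contracted to~$0$,
with $n$ marked points, and $\ell$ lines mapped by
$z\mapsto z^{k_i}$. Put $x_k=\psi/k$ and $c_k=1/(k!\,x_k^k)$, and let
$\Lambda=\sum(-1)^i\lambda_i\psi^{g-i}$ be the Hodge class. Including
the multiplicity $\prod k_i$ and the classes $\ev^*[0]$, such a
source contributes
$$
\frac\Lambda\psi\;\psi^n\prod_{i=1}^\ell
\frac{\psi\,c_{k_i}}{x_{k_i}+\theta_i},
$$
with $\nu=\theta$ at the marked points. We call it a Hodge vertex.
There are three unstable cases (see also~\cite[Sec.~2]{NS}). A line
contributes $c_kx_k$. A line with a marked point contributes
$\psi c_k$, with $\nu=x_k$. Two intersecting lines contribute
$\psi c_kc_l/(x_k+x_l)$.

\medskip\noindent\emph{Step 2. Summation.}
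Take $b=G_P(s)$. The factor $e^{uD/\psi}$ multiplies each $c_k$ by
$e^{u/x_k}$. At $\nu=x_k$ we have
$c_k\mathsf L(z^m)=[z^k]z^me^{z/x_k}$, and so
\begin{equation}\label{line}
c_ke^{u/x_k}\la h\ra_*(x_k)=[z^k]\,h\,e^{P/x_k}.
\end{equation}
Remove the black vertices from a glued configuration. It falls into
connected pieces, each with some poles~$k_i$ and some half-edges that
lead to~$s$ and carry labels~$j_i$. Then $\Loc(G_P(s))$ is the sum
over all collections of pieces glued to~$s$, with the usual symmetry
factors. We claim that the total contributions of the unstable pieces
with one pole, with a pole and a label, and with two poles are
\begin{equation}\label{unst}
x_k[z^k]e^{P/x_k},\qquad [z^k]z^je^{P/x_k},\qquad
\frac{[z^kw^l]\,C\,e^{P(z)/x_k+P(w)/x_l}}{x_k+x_l},
\end{equation}
and that the stable pieces of genus~$g$ contribute
\begin{equation}\label{st}
\frac{\Omega_{g,\ell+n}(\eta_{k_1},\dots,\eta_{k_\ell},
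z^{j_1},\dots,z^{j_n})}{\prod_{i=1}^\ell(x_{k_i}+\theta_i)},
\qquad \eta_k(z)=[w^k]\,C(z,w)\,e^{P(w)/x_k}.
\end{equation}
Here $r$ is assumed to exceed the labels of~$s$.

Indeed, a line is either bare or carries the disc of~(\ref{W}), and
the two cases add up to $c_kx_k\la1\ra_*(x_k)$. A line is joined to
another line or to a Hodge vertex either directly or through the
annulus of~(\ref{W}), and these cases add up to
$$
\frac\psi{x_k+\theta}+\frac{\la C\ra_{**}(x_k,\theta)-\psi}{x_k+\theta}
=\frac{\la C\ra_{**}(x_k,\theta)}{x_k+\theta},
$$
with $\theta=x_l$ for another line. Now (\ref{line})
gives~(\ref{unst}). It also shows that a pole contributes
$\la\eta_k\ra_*(\theta)/(x_k+\theta)$ at a Hodge vertex, and
$\la\eta_k\ra_a(\theta)/(x_k+\theta)$ at a vertex of colour~$a$.

It remains to turn the Hodge vertices into vertices of colour~$0$.
By Mumford's formula, which is~(\ref{O0}) for $r=1$, the class
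$\Lambda/\psi$ is the graph sum with vertices~$V[\gamma]$,
legs~$\gamma$ and edges $(\psi\gamma\gamma'-1)/(\theta+\theta')$,
where $\gamma'=\gamma(\theta')$. Substitute it. By
Lemma~\ref{saddle}, the leg factors change every $\la\ \ra_*$ at a
Hodge vertex into~$\la\ \ra_0$. An edge between two vertices of
colour~$0$ comes from Mumford's formula or from an annulus, and
$$
\frac{\psi\gamma\gamma'-1}{\theta+\theta'}
+\gamma\gamma'\,\frac{\la C\ra_{**}-\psi}{\theta+\theta'}=E_{00}.
$$
The discs become forgotten legs with factors
$\theta(\la1\ra_0-\gamma)$. These are divisible by~$\theta$, so a
rational vertex that would be unstable without them contributes zero
for dimension reasons. At the other vertices, summation over these
legs changes $V[\gamma]$ into $V[\la1\ra_0]$, by~(\ref{dV}) and
Taylor's formula; the sum converges $\psi$-adically. This
proves~(\ref{st}).

By Lemma~\ref{chiodo}, all the pieces are Laurent polynomials
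in~$\psi$. The coefficients of~$\eta_k$ are polynomials in the $p_j$
and~$\psi^{-1}$. The three expressions~(\ref{unst}) are $p_k$,
$\delta_{jk}$ and~$0$, up to negative powers of~$\psi$. These
\emph{main terms} alone contribute $s\exp\sum p_ke_k$ to
$\Loc(G_P(s))$.

\medskip\noindent\emph{Step 3. Genus at most one.}
Let $s=1$, so that $n=0$ and $\ell\ge1$ in~(\ref{st}). Since
$\deg\eta_k\le r-1$, Lemma~\ref{chiodo} bounds the degree
of~(\ref{st}) in~$\psi$ by
$$
g-1+\ell\,\frac{r-1}r-\ell=g-1-\frac\ell r,
$$
which is negative for $g\le1$. Work modulo the symbols having a
component of genus at least~$2$. By~(\ref{loc}), the difference
$\Cp(G_P(1))-\exp\sum p_ke_k$ contains only negative powers
of~$\psi$, so it vanishes. As $p_1=1$, this means that
$Z(G_P(1))=\sum e_\alpha t^\alpha$. The classes of the omitted
symbols vanish on the open set in~(a), so (a) follows
from~(\ref{deg}).

\medskip\noindent\emph{Step 4. Arbitrary genus.}
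Fix $s$, $\alpha$, a type and a degree~$d$, and let $r$ be large. If
$p_j$ is given degree~$j$, then a piece is homogeneous of degree
$\sum k_i-\sum j_i\le d$, as one sees by rescaling~$z$. So it
contains no positive powers of~$p_r$. Hence only its monomials free
of~$p_r$ matter for the coefficient of~$t^\alpha$. They involve only
$p_1,\dots,p_d$, and we may compute them with $p_r=1/r$ and $p_j=0$
for $d<j<r$.

Let $\mathfrak m$ be the set of expressions that for large~$r$ are
finite sums $\sum_{i>j}a_{ij}r^i\psi^j$, with $i,j\in\mathbb Z$ and
with classes $a_{ij}$ independent of~$r$. It is closed under products
and under multiplication by~$\psi^{-1}$. The unstable pieces do not
depend on~$r$, so apart from the main terms their coefficients lie
in~$\mathfrak m$.

We claim the same for~(\ref{st}). The polynomial $\eta_k$ is a
combination of monomials $z^i$ and $z^{r-i}$ with $i\le d$, with
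coefficients in $\C[p_1,\dots,p_d,\psi^{-1}]$ independent of~$r$. For
$j\le d$ and bounded~$i$, the operator of Lemma~\ref{flow} is
$$
\nabla z^i=0,\qquad \nabla z^{r-i}=-\max(j-i,0)\,z^{j-i}.
$$
By that lemma, each Taylor coefficient of the numerator
of~(\ref{st}) is a combination, with coefficients in $\C[\psi^{-1}]$
independent of~$r$, of direct images of classes
$\Omega^0(z^{b_1},\dots,z^{b_N})$ under forgetful maps. Each $b_i$ is
a constant or $r$ minus a constant, and at most $\ell$ of them are of
the second kind. For large~$r$ such a class vanishes unless the $b_i$
are the residues of fixed integers with sum zero. In that case
$|b|/r\le\ell$, and the $\Pi_i(b)$ are polynomials in~$r$. The
denominator of~(\ref{st}) contributes $\psi^{-\ell}$ times a
polynomial in~$\psi^{-1}$. The claim now follows from~(\ref{O0}),
because $r^{g-i}\psi^{g-1-i}\in\mathfrak m$.

By~(\ref{loc}), the coefficient of $t^\alpha$ in
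$\Cp(G_P(s))-s\exp\sum p_ke_k$ lies in~$\mathfrak m$. It has no
negative powers of~$\psi$, so it is a polynomial in~$r$ divisible
by~$r$. Thus each component of $[t^\alpha]Z(G_P(s))$ is a polynomial
in~$r$, and the constant terms form~$s\,e_\alpha$.

Finally, in given codimension and bounded weight, $G_P(s)$ lies in a
finite-dimensional space independent of~$r$. On this space $Z$ is
injective modulo higher weights. So the coordinates of $G_P(s)$ are
fixed linear functions of finitely many components of $Z(G_P(s))$,
and they inherit the polynomiality in~$t$, $t_{r-1}^{-1}$ and~$r$.
Applying $\Theta=Z^{-1}$ proves~(b).\qed

\subsection{Proof of Theorem~\ref{all}}

We pass from the fibre power $\cY^c$ to the Fulton--MacPherson space
one blow-up at a time. Start with the base $\cY^c$, the pulled back
target, and its $c$ sections~$y_i$. At every stage let $\Delta_J$ be
the locus in the base where the sections $y_i$, $i\in J$, coincide,
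and put $\Delta_\lambda=\bigcap_{I\in\lambda}\Delta_I$.

Treat the subsets~$J$ with $|J|\ge2$ in order of decreasing size. At
step~$J$, blow up~$\Delta_J$ and pull back the target. Then blow up
the target along the common value of the $y_i$, $i\in J$, over the
exceptional divisor. Locally, the differences $y_i-y_{i_0}$, $i\in J$,
are part of a coordinate system transversal to the earlier
exceptional divisors. The step divides them, and the fibre coordinate
$y-y_{i_0}$, by a local equation of the new exceptional divisor. So
the $\Delta_\lambda$ stay smooth and $\Delta_J$ becomes empty. We end
with the family of~\cite{FM}.

At every stage consider the following class. For each~$\lambda$,
restrict the target family to~$\Delta_\lambda$ and insert $K_I$ at
the common section of each block $I\in\lambda$. Push forward
to~$Y^c$ and sum over~$\lambda$. At the start this is the right-hand
side of the theorem. At the end only the partition into singletons
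remains and the sections are disjoint, so by~(\ref{deg}) we get
$[A_{\alpha_1|\dots|\alpha_c}]$. We must show that step~$J$ does not
change the sum.

If $J$ is not a union of blocks of~$\lambda$, then $\Delta_\lambda$
misses~$\Delta_J$, since larger subsets have been treated. This term
does not change. If $J$ is a block, the term disappears.

Suppose that $J$ is the union of $m\ge2$ blocks $I_1,\dots,I_m$
of~$\lambda$, and let $\bar\lambda$ be obtained by merging them. The
new $\Delta_\lambda$ is the blow-up of the old one
along~$\Delta_{\bar\lambda}$. The normal bundle of the centre is
$L^{\oplus(m-1)}$, where $L$ is the tangent line to the target at the
common point~$y_J$. Blow up $\Delta_\lambda\times\A^1$ along
$\Delta_{\bar\lambda}\times0$, and modify the target in the same way
as above. The fibre over $1\in\A^1$ gives the old term. The fibre
over~$0$ is the sum of two divisors, the new $\Delta_\lambda$ and
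$\cE=\P(L^{\oplus(m-1)}\oplus\cO)$. So the old term is the new one
plus the contribution of~$\cE$.

Over $\cE$ the target is the old one with a line attached at~$y_J$.
The complement of the node in this line is the line bundle
$L\otimes\cO_\cE(1)$. Our $m$ sections are sections of this bundle,
so each has the same divisor class and normal bundle as the zero
section. By the degeneration formula, $\cE$ contributes the insertion
of $Z(K_{I_1}\cdots K_{I_m})$ at~$y_J$, with $\psi$ replaced by
$\psi+h$, where $\psi=c_1(L)$ and $h=c_1(\cO_\cE(1))$. Integration
along the fibres of $\cE\to\Delta_{\bar\lambda}$ takes a polynomial
$F(\psi+h)$ to
$$
\sum{\rm Res}_h\,\frac{F(\psi+h)\,dh}{h\,(\psi+h)^{m-1}}
=\bigl[\psi^{1-m}F(\psi)\bigr]_+ .
$$

Now fix $\bar\lambda$ with $J\in\bar\lambda$. No other section meets
$y_J$ over $\Delta_{\bar\lambda}$, so (\ref{deg}) applies to the term
that disappears. Hence the total loss on $\Delta_{\bar\lambda}$ is
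the insertion at~$y_J$ of
$$
Z(K_J)+\sum_{\mu\vdash J,\ |\mu|\ge2}
\Bigl[\psi^{1-|\mu|}Z\Bigl(\prod_{I\in\mu}K_I\Bigr)\Bigr]_+ ,
$$
which is zero by~(\ref{K}).\qed

\subsection{Proof of Theorems~\ref{iso} and~\ref{laurent}}

In~(\ref{G}), a connected graph that contains a coloured vertex or a
stable black vertex has positive weight. So $\Theta(\cI)\subset\cI$
by Theorem~\ref{main}, and $\Theta(\cI)=\cI$ by triangularity. A
stable component of a singularity symbol survives the gluing as a
contracted curve. This proves the first assertion of
Theorem~\ref{iso}. From now on we work modulo~$\cI$. Let
$U=\sum_{k,l\ge1}u_{kl}z^kw^l$ be a symmetric series.
Theorem~\ref{main}, applied to products of annuli, gives
\begin{equation}\label{ann}
\Theta\exp\Bigl(\sum t_me_{m+1}+\frac12\sum u_{kl}e_{k,l}\Bigr)
=\exp\Bigl(W_P+\frac1{2\psi^2}[\la U\ra_{**}]_2\Bigr).
\end{equation}

Let $K_J$ now denote the generating function in Theorem~\ref{iso},
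and put
$$
\widetilde\cN_J=\sum_{\lambda\vdash J}\prod_{I\in\lambda}
\psi^{|I|-1}K_I .
$$
By M\"obius inversion it suffices to show that
$\widetilde\cN_J=\cN_J$.

The proof of Theorem~\ref{all} applies without change to maps
to~$\P^1$ relative to~$\infty$, equivariantly, with the points moving
in~$\C$. Forget the map as in the definition of~$\Cp$, keeping the
points. All the sections have the class of the zero section, and
$\Delta_I\subset\C^J$ has the class $\psi^{|I|-1}$. So the right-hand
side becomes $\Cp(\widetilde\cN_J)$. On a type made of discs and
annuli, the left-hand side becomes an element of
$A^*_{\C^*}(\C^J)=\C[\psi]$ whose degree is minus the number of
unprescribed branch points. It vanishes if there are any, and
otherwise it counts the covers. Hence
$$
\Cp(\widetilde\cN_J)=\exp\Bigl(\sum kh_ke_k
+\frac12\sum kl\,h_{k,l}\,e_{k,l}\Bigr).
$$
So $\widetilde\cN_J$ is the right-hand side of~(\ref{ann}) for
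$P=\sum kh_kz^k$ and $U=\sum kl\,h_{k,l}z^kw^l$. For $J=\{i\}$ these
series are $P_i$ and~$0$. Both theorems will follow once we identify
$P$ and~$U$ in general. For this we use the congruence
\begin{equation}\label{add}
\log\widetilde\cN_J\equiv\sum_{i\in J}\log\widetilde\cN_{\{i\}}
\pmod\psi,
\end{equation}
which is immediate from the definition of $\widetilde\cN_J$.

Let $\mathsf M(v^mdv)=m!(-\nu)^m$ be the formal Laplace transform
$-\nu^{-1}\int_0^\infty e^{v/\nu}(\,\cdot\,)$. At $\psi=0$ we have
$\psi^{-1}\mathsf L(z^m)=-\nu^{-1}\int_0^\infty z^me^{z/\nu}dz/z$ for
$m\ge1$ and $\nu<0$. Substitute $v=P(z)$, and recall that
$u=O(\psi^2)$ and $P'(0)=1$. At $\psi=0$ we get
$$
\frac{\la h\ra_*}\psi=\mathsf M\Bigl(h\,\frac{dz}z\Bigr)
\quad\text{if }h(0)=0,\qquad
\frac{\la1\ra_*-1}\psi=\mathsf M\Bigl(d\log\frac zv\Bigr).
$$
Put $v'=P(w)$ and $F(v,v')=\log\frac{z-w}{v-v'}$. Then
$F(v,0)=\log(z/v)$ and
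$$
(C-\psi)\,\frac{dz\,dw}{zw}=-(\partial_v+\partial_{v'})F\;dv\,dv' .
$$
Therefore, at $\psi=0$,
\begin{align*}
\frac{\la C\ra_{**}-\psi}{\psi^2}
&=\mathsf M_1\bigl(dF(v,0)\bigr)+\mathsf M_2\bigl(dF(0,v')\bigr)
-\mathsf M_1\mathsf M_2\bigl((\partial_v+\partial_{v'})F\,dv\,dv'\bigr)\\
&=(\nu_1+\nu_2)\,\mathsf M_1\mathsf M_2(d_vd_{v'}F),
\end{align*}
as one checks on monomials in $v,v'$. So at $\psi=0$ the exponent on
the right of~(\ref{ann}) is
$$
\Bigl[\nu\,\mathsf M\Bigl(d\log\frac zv\Bigr)\Bigr]_1
+\frac12\Bigl[\mathsf M_1\mathsf M_2\Bigl(d_vd_{v'}F
+U\,\frac{dz\,dw}{zw}\Bigr)\Bigr]_2 .
$$
The transform $\mathsf M$ is injective. Hence the disc part
of~(\ref{add}) gives $z/v=\prod_i(Q_i(v)/v)$, that is, $P=P_J$. The
annulus part gives
$$
U\,\frac{dz\,dw}{zw}=d_vd_{v'}\Bigl(\sum_{i\in J}
\log\frac{Q_i(v)-Q_i(v')}{v-v'}-F\Bigr),
$$
that is, $U=zw\,\partial_z\partial_wH_J$. This proves both
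theorems.\qed

\end{document}
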